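\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\GL}{{\rm GL}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[One-sided bounds for Hecke eigenvalues]{A short proof of one-sided bounds for Hecke eigenvalues for {\rm GL}(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walji's theorem on large positive and large negative Hecke eigenvalues of a self-dual cuspidal automorphic representation for GL(2) over a number field. The proof needs no symmetric power beyond the cube, no quoted bound towards the Ramanujan conjecture, and no division into polyhedral types. It replaces the constants $0.904...$ and $-1.164...$ by $\sqrt2$ and $-\sqrt2$. The same argument treats representations that are not self-dual.
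\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ and a unitary cuspidal automorphic representation $\pi$ for $\GL(2)/F$. At each finite place $v$ where $\pi$ is unramified, the Hecke eigenvalue $a_v(\pi)$ is the sum of the two Satake parameters. If $\pi$ is self-dual (in which case it is automatically unitary), then these eigenvalues are real.

\begin{question}[Serre]\label{q}
For self-dual $\pi$, can one prove without the Ramanujan conjecture that $a_v(\pi)$ lies infinitely often above an explicit positive constant, and infinitely often below an explicit negative one?
\end{question}

The question comes from the appendix to \cite{Sh94}, where Serre obtained the constants $\pm2\cos(2\pi/7)$ for holomorphic forms with the help of Deligne's bound. In that setting Kim and Shahidi \cite{KS02b} later reached $\pm2\cos(2\pi/11)$. Walji \cite{Wa15} answered Question~\ref{q}, with the constants $0.904...$ and, for non-monomial $\pi$, $-1.164...$. (We call $\pi$ \emph{monomial} if $\pi\simeq\pi\otimes\eta$ for some non-trivial Hecke character $\eta$.)

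Subsequent papers have mostly concerned densities. One-sided density results, with smaller thresholds, are due to Walji \cite{Wa16} and to Chiriac and Jorza \cite{CJ19}. For Maass forms of level one, Kumari and Sengupta \cite{KuS22} and Kumari, Sali, and Walji \cite{KSW26} study the absolute values of the eigenvalues by combining polynomial inequalities with prime number theorems taken from \cite{Br03}. In particular, \cite{KuS22} shows that $|a_p|>\sqrt2$ infinitely often for these forms.

Our purpose is to give a simpler proof of the main theorem of \cite{Wa15}. It comes out in a stronger form:

\begin{theorem}\label{t1}
Suppose that $\pi$ is self-dual, and let $\epsilon>0$.\\
(i) The inequality $a_v(\pi)>\sqrt2-\epsilon$ holds at infinitely many places $v$.\\
(ii) If $\pi$ is not monomial, then the inequality $a_v(\pi)<-\sqrt2+\epsilon$ holds at infinitely many places $v$.
\end{theorem}

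\begin{remark}
As noted in \cite{Wa15}, the hypothesis in (ii) cannot be dropped, because the two-dimensional irreducible character of $S_3$ is never less than $-1$. The non-zero values $2$ and $-1$ of this character will reappear in subsection~\ref{neg}.
\end{remark}

The argument of \cite{Wa15} uses moments of the $a_v(\pi)$ up to the eighth. It relies on the symmetric fourth power lift \cite{Ki03}, on the cuspidality criteria of \cite{KS02b} with separate treatment of the solvable polyhedral types, and on the exponent $7/64$ towards the Ramanujan conjecture \cite{Ki03,BB11}. It then splits the places according to the sign of $a_v(\pi)$ and applies a different H\"older inequality for each of the two bounds.

We need none of these steps. We quote only Rankin--Selberg theory and the symmetric square and cube lifts, and we stop at the \emph{fifth} moment. This has two advantages. The mere convergence of the sixth moment series disposes of the prime powers in all lower moments. Moreover, the fifth moment can be controlled without knowing whether, or how, the symmetric cube decomposes. Both parts of Theorem~\ref{t1} then follow by averaging the inequality
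\begin{align*}
x^2(t-x)(t+x)^2\geq0\qquad(x\leq t).
\end{align*}

Leaving out the factor $x^2$ gives the second theorem of \cite{Wa15}, with $1/\sqrt2$ in place of $1/2$. (For sectors narrower than a half-plane, see \cite{Wa19}.)

\begin{theorem}\label{t2}
Suppose that $\pi$ is neither self-dual nor monomial. Let $\phi$ be real and let $\epsilon>0$. Then each of the inequalities
\begin{align*}
{\rm Re}(a_v(\pi)e^{i\phi})>\frac1{\sqrt2}-\epsilon,\qquad
{\rm Re}(a_v(\pi)e^{i\phi})<-\frac1{\sqrt2}+\epsilon
\end{align*}
holds at infinitely many places $v$.
\end{theorem}

Two of the ideas below are borrowed. Testing Hecke eigenvalues against a polynomial with known mean is Serre's method, also used in \cite{KS02b,KuS22,KSW26}, and our polynomials are of the classical Chebyshev--Markov kind. Controlling prime powers by comparing the Satake parameters with the Hecke eigenvalue, and then using the convergence of a Rankin--Selberg series, goes back to the treatment of Hypothesis~H in low rank by Rudnick and Sarnak \cite{RS96}. Jiang \cite{Ji25} has since proved Hypothesis~H and Selberg orthogonality in general. We do not use these results, since the case we need takes only a few lines.

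Section~\ref{spre} states the results that we quote and proves our one lemma. Theorem~\ref{t1} is proved in Section~\ref{ssd}, and Theorem~\ref{t2} in Section~\ref{snsd}. The number field $F$ is arbitrary throughout.

\section{Preliminaries}\label{spre}

We write $S$ for a sufficiently large finite set of places, containing the archimedean places and those where any representation under discussion is ramified. Sums and products over $v$ run over $v\notin S$, the norm of $v$ is $q_v$, and the variable $s$ is real. Let $\omega$ be the central character of $\pi$, let $\alpha_v,\beta_v$ be its Satake parameters, and put $a_v=a_v(\pi)=\alpha_v+\beta_v$. Since $\omega$ is unitary, $|\alpha_v\beta_v|=1$. The contragredient of $\pi$ is $\widetilde\pi\simeq\pi\otimes\omega^{-1}$.

\subsection{Rankin--Selberg $L$-functions}

By an \emph{isobaric sum} we mean a finite sum $\Sigma=\sigma_1\boxplus\dots\boxplus\sigma_k$ of unitary cuspidal automorphic representations for groups $\GL(n_i)/F$. Its Satake parameters at $v$ are those of all the $\sigma_i$ taken together, and their sum is denoted by $a_v(\Sigma)$. The parameters of $\widetilde\Sigma$ are the complex conjugates of those of $\Sigma$. For two isobaric sums, set
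\begin{align*}
\langle\Sigma,\Sigma'\rangle=\#\{(i,j)\mid\sigma_i\simeq\sigma'_j\}.
\end{align*}
We quote two facts due to Jacquet--Shalika \cite{JS81} and Shahidi \cite{Sh81}; see also \cite[Chapter 3, Section 2]{AC89}. They are usually stated for cuspidal representations, and extend immediately to finite sums.

\begin{itemize}
\item[(A)] The series $\sum_v|a_v(\Sigma)|^2q_v^{-s}$ converges for $s>1$.
\item[(B)] With $\gamma$ and $\gamma'$ running over the Satake parameters of $\Sigma$ and $\Sigma'$ at $v$, the product
\begin{align*}
L^S(s,\Sigma\times\widetilde{\Sigma'})=\prod_v\prod_{\gamma,\gamma'}\left(1-\gamma\overline{\gamma'}q_v^{-s}\right)^{-1}
\end{align*}
converges for $s>1$, and $(s-1)^{\langle\Sigma,\Sigma'\rangle}L^S(s,\Sigma\times\widetilde{\Sigma'})$ has a finite non-zero limit as $s\to1^+$.
\end{itemize}

\subsection{Symmetric powers}

Our remaining input is due to Gelbart--Jacquet \cite{GJ78} for $n=2$ and to Kim--Shahidi \cite{KS02a} for $n=3$; see also \cite[Section 2]{KS02b}.

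\begin{itemize}
\item[(C)] For $n=2,3$ there is an isobaric sum $\Sym^n\pi$ whose Satake parameters at each $v\notin S$ are $\alpha_v^n,\alpha_v^{n-1}\beta_v,\dots,\beta_v^n$. If $\pi$ is not monomial, then $\Sym^2\pi$ is cuspidal.
\end{itemize}

Define the isobaric sums
\begin{gather*}
\Pi_0=1,\qquad\Pi_1=\pi,\qquad\Pi_2=\Sym^2\pi\boxplus\omega,\\
\Pi_3=\Sym^3\pi\boxplus(\pi\otimes\omega)\boxplus(\pi\otimes\omega).
\end{gather*}
The Satake parameters of $\Pi_j$ at $v$ are the $2^j$ terms in the expansion of $(\alpha_v+\beta_v)^j$. In particular, $a_v(\Pi_j)=a_v^j$.

\subsection{Mean values}

For a sequence $x=(x_v)$ of complex numbers, put
\begin{align*}
\E(x)=\lim_{s\to1^+}\frac{\sum_vx_vq_v^{-s}}{\log(1/(s-1))},
\end{align*}
provided that the series converges absolutely for $s>1$ and the limit exists. This mean is linear and commutes with complex conjugation. It is unaffected by finitely many terms, and it is non-negative if $x_v\geq0$ for all but finitely many $v$. We write $a$ for the sequence $(a_v)$.

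\begin{lemma}\label{lem}
For $0\leq i\leq3$ and $0\leq j\leq2$, we have
\begin{align*}
\E(a^i\,\overline a^{\,j})=\langle\Pi_i,\Pi_j\rangle
\qquad\text{and}\qquad
\E(a^{i+j})=\langle\Pi_i,\widetilde\Pi_j\rangle.
\end{align*}
In particular, $\E(1)=1$, $\E(a)=0$, and $\E(|a|^2)=1$.
\end{lemma}

\begin{proof}
Let $r_v=\max(|\alpha_v|,|\beta_v|)$. Since $|\alpha_v\beta_v|=1$, we have $1\leq r_v\leq1+|a_v|$. Thus (A), applied to $\Pi_0$ and $\Pi_3$, shows that $\sum_vr_v^6q_v^{-s}$ converges for $s>1$. Taking $s=6/5$, we see that the numbers $b_v=r_v^5/q_v$ satisfy
\begin{align*}
\sum_vb_v^{6/5}<\infty.
\end{align*}
Hence $\sum_vb_v^2<\infty$, and after enlarging $S$ we may assume that every $b_v\leq1/2$.

For $s>1$, the Euler factor at $v$ of $L(s)=L^S(s,\Pi_i\times\widetilde\Pi_j)$ is a product of $2^{i+j}$ terms $(1-z)^{-1}$. The numbers $z$ add up to $a_v^i\,\overline{a_v}^{\,j}q_v^{-s}$, and since $i+j\leq5$, each of them satisfies $|z|\leq r_v^5q_v^{-s}\leq b_v$. Summing $-\log(1-z)$ over all $v$ and $z$ gives a continuous logarithm of $L(s)$ on $(1,\infty)$. As $|\log(1-z)+z|\leq|z|^2$ for $|z|\leq1/2$, we obtain
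\begin{align*}
\Big|\log L(s)-\sum_va_v^i\,\overline{a_v}^{\,j}q_v^{-s}\Big|\leq32\sum_vb_v^2<\infty.
\end{align*}
By (B), $\log L(s)=\langle\Pi_i,\Pi_j\rangle\log(1/(s-1))+O(1)$ as $s\to1^+$. This proves the first formula. The same argument with $\widetilde\Pi_j$ in place of $\Pi_j$ proves the second.
\end{proof}

\section{One-sided bounds in the self-dual case}\label{ssd}

Let $\pi$ be self-dual, so that the $a_v$ are real and $\pi\otimes\omega\simeq\pi$. By Lemma~\ref{lem}, the moments $m_k=\E(a^k)$ exist for $k\leq5$, with $m_1=0$ and
\begin{align}\label{mom}
m_2=1,\qquad m_4\geq2,\qquad m_5\geq2m_3\geq0.
\end{align}
Indeed, $m_4=\langle\Pi_2,\Pi_2\rangle$, and $\Pi_2$ has at least two summands. Also $m_3=\langle\pi,\Pi_2\rangle$ and $m_5=\langle\Pi_3,\Pi_2\rangle$, and $\Pi_3$ contains $\pi$ at least twice.

\subsection{Positive side}\label{pos}

If part (i) of Theorem~\ref{t1} fails, then there is some $t$ with $0<t<\sqrt2$ such that $a_v\leq t$ for all but finitely many $v$. By \eqref{mom},
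\begin{align*}
0\leq\E\big(a^2(t-a)(t+a)^2\big)&=t^3m_2+t^2m_3-tm_4-m_5\\
&\leq(t^2-2)(t+m_3)<0.
\end{align*}
This contradiction proves part (i).

\subsection{Negative side}\label{neg}

Now suppose that $\pi$ is not monomial. Then $\pi\otimes\omega\simeq\pi$ forces $\omega=1$, so that $\beta_v=\alpha_v^{-1}$. We claim that $m_5=0$.

If not, then $\Pi_3$ and $\Pi_2$ have a cuspidal summand in common. By (C), the cuspidal summands of $\Pi_2$ are $\Sym^2\pi$ and $1$, and each of these has $1$ as a Satake parameter at every $v\notin S$. So $1$ is among the parameters $\alpha_v^{\pm1},\alpha_v^{\pm3}$ of $\Pi_3$, which gives $\alpha_v^3=1$ and $a_v\in\{2,-1\}$. Thus $a_v^2=a_v+2$ for all $v\notin S$. Taking means gives $1=0+2$, and the claim follows.

By \eqref{mom} we also have $m_3=0$. The moments of the sequence $-a$ therefore satisfy \eqref{mom} too, and the argument of subsection~\ref{pos} applies to $-a$. This proves part (ii). \qed

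\begin{remark}
(a) No constant better than $\sqrt2$ follows from five moments alone: the measure with masses $\frac14,\frac12,\frac14$ at $-\sqrt2,0,\sqrt2$ has moments $0,1,0,2,0$.\\
(b) The first four moments alone would not give the constant $-1.164...$, which is why the symmetric cube is used. The spectral measure of
\begin{align*}
\begin{pmatrix}0&1&0\\1&0&1\\0&1&c\end{pmatrix}
\end{align*}
at the first basis vector has first four moments $0,1,0,2$. It is supported on the roots of $x^3-2x-c(x^2-1)$, and the least root tends to $-1$ as $c\to+\infty$.
\end{remark}

\section{One-sided bounds in the non-self-dual case}\label{snsd}

Let $\pi$ be neither self-dual nor monomial. By (C), the cuspidal summands of $\Pi_2$ have degrees $3$ and $1$, so neither of them is $\pi$ or $\widetilde\pi$. Lemma~\ref{lem} gives $\E(a)=0$, $\E(|a|^2)=1$, and
\begin{align*}
\E(a^2)=\langle\pi,\widetilde\pi\rangle=0,\qquad
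\E(a^3)=\langle\Pi_2,\widetilde\pi\rangle=0,\qquad
\E(a^2\overline a)=\langle\Pi_2,\pi\rangle=0.
\end{align*}
Put $x_v={\rm Re}(a_ve^{i\phi})=\frac12(a_ve^{i\phi}+\overline{a_v}e^{-i\phi})$. Expanding the powers of $x_v$, we find that $\E(x)=\E(x^3)=0$ and $\E(x^2)=1/2$. If $t>0$ and $x_v\leq t$ for all but finitely many $v$, then
\begin{align*}
0\leq\E\big((t-x)(t+x)^2\big)=t^3-t/2,
\end{align*}
and so $t\geq1/\sqrt2$. This proves the first assertion of Theorem~\ref{t2}. The second follows on replacing $x$ by $-x$. \qed

\begin{thebibliography}{99}

\bibitem{AC89} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton University Press, 1989.

\bibitem{BB11} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. (2) \textbf{174} (2011), 581--605.

\bibitem{Br03} F. Brumley, \emph{Maass cusp forms with quadratic integer coefficients}, Int. Math. Res. Not. (2003), no. 18, 983--997.

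\bibitem{CJ19} L. Chiriac and A. Jorza, \emph{Comparing Hecke coefficients of automorphic representations}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8871--8896.

\bibitem{GJ78} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of {\rm GL}(2) and {\rm GL}(3)}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem{JS81} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981), 499--558 and 777--815.

\bibitem{Ji25} Y. Jiang, \emph{On Hypothesis H of Rudnick and Sarnak}, arXiv:2507.20653.

\bibitem{Ki03} H. H. Kim, \emph{Functoriality for the exterior square of ${\rm GL}_4$ and the symmetric fourth of ${\rm GL}_2$}, with appendices by D. Ramakrishnan and by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{KS02a} H. H. Kim and F. Shahidi, \emph{Functorial products for ${\rm GL}_2\times{\rm GL}_3$ and the symmetric cube for ${\rm GL}_2$}, with an appendix by C. J. Bushnell and G. Henniart, Ann. of Math. (2) \textbf{155} (2002), 837--893.

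\bibitem{KS02b} H. H. Kim and F. Shahidi, \emph{Cuspidality of symmetric powers with applications}, Duke Math. J. \textbf{112} (2002), 177--197.

\bibitem{KSW26} M. Kumari, A. Sali, and N. Walji, \emph{On the density of small Hecke eigenvalues of Maass cusp forms}, arXiv:2612.36483.

\bibitem{KuS22} M. Kumari and J. Sengupta, \emph{The quantitative distribution of Hecke eigenvalues of Maass forms}, Res. Number Theory \textbf{8} (2022), Paper No. 49.

\bibitem{RS96} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem{Sh81} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem{Sh94} F. Shahidi, \emph{Symmetric power $L$-functions for {\rm GL}(2)}, with an appendix by J.-P. Serre, in: Elliptic curves and related topics, CRM Proc. Lecture Notes 4, Amer. Math. Soc., 1994, 159--182.

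\bibitem{Wa15} N. Walji, \emph{On the distribution of Hecke eigenvalues for cuspidal automorphic representations for {\rm GL}(2)}, arXiv:1511.07298.

\bibitem{Wa16} N. Walji, \emph{On the occurrence of large positive Hecke eigenvalues for {\rm GL}(2)}, arXiv:1612.09232.

\bibitem{Wa19} N. Walji, \emph{On the occurrence of Hecke eigenvalues in sectors}, arXiv:1912.12754.

\end{thebibliography}

\end{document}
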